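\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathbf{B}}
\newcommand*{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Diameter and Hausdorff content of submanifolds]{On the diameter and the Hausdorff content of submanifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the diameter of a compact connected submanifold of Euclidean space by an integral of its mean curvature plus the sum of the diameters of its boundary components. For minimal surfaces this gives the zeroth order nonexistence criterion in the Plateau--Douglas problem that Miura asked for. The bound is a case of an inequality between Hausdorff contents, valid in every dimension and codimension, which also has a version for minimal hulls of arbitrary compact sets.
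\end{abstract}

\maketitle

\section{Introduction}

In this paper we estimate the size of a compact submanifold of $\R^n$ in terms of its mean curvature and of the size of its boundary, regarded merely as a set. The problem comes from the works of Topping \cite{To}, Menne and Scharrer \cite{MeS} and Miura \cite{Mi}.

Let $M$ be a compact connected $m$-dimensional manifold, smoothly immersed in $\R^n$, with mean curvature vector $H$. Topping proved that if $M$ is closed, its intrinsic diameter is at most a constant times $\int_M|H|^{m-1}$. Menne and Scharrer showed that the same holds in the presence of a boundary, once the term $\int_{\partial M}|H_{\partial M}|^{m-2}$ is added. For surfaces this term is the length of $\partial M$, and Miura obtained explicit constants in the corresponding bound for the extrinsic diameter.

Such bounds bear on the Plateau--Douglas problem, which asks when a family of closed curves spans a \textit{connected} minimal surface. They show that there is no solution if the total length of the curves is small compared with the diameter of their union. Criteria of a second kind, such as the cone theorems of Hildebrandt \cite{Hi} and of Osserman and Schiffer \cite{OS}, come from the maximum principle. These are of zeroth order, meaning that they ignore how long the curves are, but they require the curves to form two groups which are far apart in one direction. Miura \cite[end of \S3]{Mi} proposed to find a criterion with the advantages of both kinds: of zeroth order, and valid for curves scattered in all directions. As a test, he asked whether for each finite set $X\subset\R^3$ with at least two points there is $\varepsilon>0$ such that a connected compact minimal surface with boundary in the $\varepsilon$-neighborhood of $X$ cannot have boundary points in every component of that neighborhood. He also asked on which quantity of $X$ the number $\varepsilon$ depends.

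We answer these questions by means of the \textit{Hausdorff content}
\[
\HH^s_\infty(E):=\inf\Big\{\sum_i r_i^s\;:\;E\subset\bigcup_i B(x_i,r_i)\Big\},\qquad E\subset\R^n,\ s>0.
\]
Contents and diameters of subsets of $M$ will always be those of their images in $\R^n$. Our first theorem is the following.

\begin{thm*}
Let $2\le m<n$ and let $M$ be a compact $m$-dimensional manifold with boundary, smoothly immersed in $\R^n$. For every integer $s$ with $1\le s\le m-1$,
\begin{equation}\label{main}
\HH^s_\infty(M)\lesssim \HH^s_\infty(\partial M)+\int_M|H|^{m-s}.
\end{equation}
In particular, if $M$ is connected and $\Sigma_1,\dots,\Sigma_l$ are the components of $\partial M$,
\begin{equation}\label{maindiam}
\diam M\lesssim\sum_{i=1}^l\diam \Sigma_i+\int_M|H|^{m-1}.
\end{equation}
The implicit constants depend only on $n$.
\end{thm*}

Thus a connected minimal surface cannot be much larger than the sum of the diameters of its boundary curves, whatever their number, length and position. In Miura's question one may take $\varepsilon=c\diam X/\#X$, and this order is optimal (Corollary \ref{miura}). Applying Topping's theorem to each $\Sigma_i$ when $m\geq3$, we also see that \eqref{maindiam} contains the extrinsic form of the inequality of Menne and Scharrer. The case $s=m-1$ of \eqref{main} is a relative of the boxing inequality of Gustin \cite{Gu} and of the Michael--Simon inequality \cite{MS}. The new feature is that the boundary is charged only through its content, however many sheets of $M$ pass through a small ball.

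The method does not need a submanifold at all. Following Harvey and Lawson \cite{HL1}, call a smooth function $m$\textit{-plurisubharmonic} if the trace of its Hessian on every $m$-plane is nonnegative. The $m$\textit{-hull} of a compact set $K\subset\R^n$ is
\[
\widehat K_m:=\Big\{x\in\R^n:\varphi(x)\le\max_K\varphi\ \text{ for all $m$-plurisubharmonic }\varphi\in C^\infty(\R^n)\Big\}.
\]
It contains every compact minimal $m$-dimensional submanifold or current with boundary in $K$. For $m=2$ it is the minimal hull studied by Drinovec Drnov\v sek and Forstneri\v c \cite{DF}.

\begin{thm*}
Let $2\le m<n$ and $0<\alpha\le m-1$. For every compact set $K\subset\R^n$,
\[
\HH^\alpha_\infty(\widehat K_m)\approx\HH^\alpha_\infty(K).
\]
This fails for $m-1<\alpha\leq m$.
\end{thm*}

The usual barriers for minimal submanifolds are potentials of the kernel $-|x|^{2-m}$, or $\log|x|$ if $m=2$; see \cite{HL2}. They are adapted to sets of dimension $m-2$. They do give some $\varepsilon>0$ for each fixed $X$ in Miura's question, but our estimates require barriers which are stronger by one full dimension. We build them by solving a prescribed curvature equation. With $k=n-1-s$, we enclose a long cylinder over $M$ in a $k$-convex graph in $\R^{n+1}$. The integral of its $k$-th mean curvature, per unit height, is controlled by the right side of \eqref{main}. We then show that such a graph can only enclose points near which this curvature accumulates at some scale.

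Several ingredients have precedents. Enclosing $M$ in an auxiliary surface is the starting point of \cite{Mi}, and mean convex enclosures of general sets appear in the work of Spadaro \cite{Sp} and Gromov \cite{Gr}. We use a penalization in the manner of Lewy and Stampacchia \cite{LS}, and the extra variable plays the role that it has in elliptic regularization \cite{Il}. Transport potentials were tested against Newton tensors by Chang and Wang \cite{CW}, and against general positive tensors by Serre \cite{Se}. Projections of such tensors are used for Michael--Simon inequalities by De Philippis and Pigati \cite{DPP} and by Firester and Tsiamis \cite{FT}. The alternative between large curvature and large density, followed by a covering argument, is that of \cite{To}.

The paper is arranged as follows. In \S\ref{s2} we collect what we need about symmetric functions and $k$-convex graphs, and in \S\ref{s3} we prove growth estimates for their curvature integrals. The barriers are constructed in \S\ref{s4}. In \S\ref{s5} we deduce the two theorems above and some consequences.

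\textit{Conventions}: Constants $c,C$ are positive, depend only on $n$, and may vary from line to line. We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ when also $B\lesssim A$. Open balls of $\R^n$ and of $\R^{n+1}$ are denoted by $B$ and $\BB$, respectively. The orthogonal projection onto a subspace $V$ is $\pi_V$, and $|E|$ is the Lebesgue measure of $E$ in the Euclidean space under consideration. Integrals over manifolds are taken with respect to the induced volume.

\section{Basic notation and curvature estimates}\label{s2}

In this section and the next one, $k$ is an integer with $1\le k\le n-2$.

\subsection{Estimates for $\sigma_k$}
Let $\sigma_j(\lambda)$ be the $j$-th elementary symmetric function of a real vector $\lambda$, with $\sigma_0=1$. Let $(\lambda|i)$ be the vector obtained by deleting the entry $\lambda_i$. Entries are always listed in nonincreasing order. We write $\lambda\in\Gamma_k$ if $\sigma_j(\lambda)>0$ for $1\le j\le k$. We shall use two standard facts: if $\lambda\in\Gamma_k$, then $(\lambda|i)\in\Gamma_{k-1}$ for every $i$, and $\sigma_k(\lambda)\lesssim\sigma_1(\lambda)^k$ (Maclaurin's inequality).

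\begin{lem}\label{alg}
Let $\lambda\in\Gamma_k\subset\R^n$, $0\le j\le k-1$ and $1\le q\le k$. Then:
\begin{enumerate}
\item[1.] $\sigma_j(\lambda|i)>0$ for all $i$, and $\sigma_j(\lambda|i)\gtrsim\sigma_j(\lambda)$ for $i\ge j+1$.
\item[2.] $|\lambda_{i_1}\cdots\lambda_{i_j}|\lesssim\sigma_j(\lambda)$ whenever $i_1<\dots<i_j$.
\item[3.] $\sigma_k(\lambda)\lesssim\lambda_1^{q-1}(\lambda_q+\dots+\lambda_n)^{k-q+1}$, and the sum in parentheses is positive. In particular, $\sigma_k(\lambda)\lesssim\lambda_1^k$.
\end{enumerate}
\end{lem}

\begin{proof}
The positivity in \textit{1} was recalled above. The lower bound is the inequality of Lin and Trudinger \cite{LT1}, applied in $\Gamma_{j+1}$.

To prove \textit{2}, delete the first $j$ entries. The resulting vector is in $\Gamma_1$, so $\lambda_{j+1}>0$ and $|\lambda_i|\le n\lambda_{j+1}$ for $i>j$. Hence any product of $j$ entries is at most $C\lambda_1\cdots\lambda_j$ in absolute value. On the other hand, for $j\geq1$ we have $(\lambda|1)\in\Gamma_j$, and so
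\[
\sigma_j(\lambda)=\lambda_1\sigma_{j-1}(\lambda|1)+\sigma_j(\lambda|1)\ge\lambda_1\sigma_{j-1}(\lambda|1).
\]
By induction, $\sigma_j(\lambda)\ge\lambda_1\cdots\lambda_j$.

For \textit{3}, the case $q=1$ is Maclaurin's inequality, so let $k\geq2$ and put $\mu=(\lambda|1)$. If $\sigma_k(\mu)>0$, then $\mu\in\Gamma_k$, and therefore
\[
k\sigma_k(\mu)=\sum_i\mu_i\sigma_{k-1}(\mu|i)\le\lambda_1\sum_i\sigma_{k-1}(\mu|i)=(n-k)\lambda_1\sigma_{k-1}(\mu).
\]
Whatever the sign of $\sigma_k(\mu)$, it follows that
\[
\sigma_k(\lambda)=\lambda_1\sigma_{k-1}(\mu)+\sigma_k(\mu)\lesssim\lambda_1\sigma_{k-1}(\mu).
\]
After $q-1$ such steps we reach $\sigma_k(\lambda)\lesssim\lambda_1^{q-1}\sigma_{k-q+1}(\lambda_q,\dots,\lambda_n)$. The last vector lies in $\Gamma_{k-q+1}$, and Maclaurin's inequality finishes the proof.
\end{proof}

\subsection{Estimates for $k$-convex graphs}
Points of $\R^{n+1}$ are written $X=(x,t)$, with $x\in\R^n$, and $e=(0,1)$ is the vertical unit vector. Put $D:=B(0,2)$. The graph $S$ of a function $u\in C^\infty(\overline D)$ has upward unit normal and second fundamental form
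\begin{equation}\label{sff}
N=\frac{(-\nabla u,1)}{\sqrt{1+|\nabla u|^2}},\qquad A(\tilde v,\tilde v)=\frac{D^2u(v,v)}{\sqrt{1+|\nabla u|^2}},\quad\text{where }\tilde v=(v,\nabla u\cdot v).
\end{equation}
Let $\kappa=(\kappa_1,\dots,\kappa_n)$ be its principal curvatures, and abbreviate $\sigma_j=\sigma_j(\kappa)$.

\begin{defn}
We say that $S$ is a $k$\textit{-convex graph} if $u=0$ on $\partial D$ and $\kappa\in\Gamma_k$ everywhere. Then $u$ has no interior maximum, so $u\le0$. The \textit{region enclosed} by $S$ is
\[
F:=\{(x,t):x\in\overline D,\ u(x)\le t\le0\}.
\]
\end{defn}

The Newton tensor $T_j$ of $S$ has the same eigenvectors as $A$, with eigenvalues $\sigma_j(\kappa|i)$. Its trace is $(n-j)\sigma_j$. For a unit tangent vector $v$, the number $T_j(v,v)$ equals $\sigma_j$ of the restriction of $A$ to $v^\perp$. We extend $T_j$ by zero in the normal direction. By Lemma \ref{alg}, for $0\leq j\le k-1$ each point of a $k$-convex graph has a tangent subspace $W$ of dimension $n-j$ such that
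\begin{equation}\label{rank}
c\,\sigma_j\,\pi_W\le T_j\le n\,\sigma_j\,\mathrm{Id}.
\end{equation}
Moreover $T_j$ is divergence free on $S$, and $T_j:A=(j+1)\sigma_{j+1}$; see \cite{Re}. So for any smooth vector field $Y$ on $\R^{n+1}$,
\begin{equation}\label{mink}
\int_ST_j:DY=-(j+1)\int_S\sigma_{j+1}\,Y\cdot N+\int_{\partial S}T_j(Y,\vartheta),
\end{equation}
where $\vartheta$ is the outer unit conormal.

The next lemma is the reason why multiplicities will disappear from our estimates.

\begin{lem}\label{area}
Let $S$ be a $k$-convex graph, $B\subset D$ a ball of radius $\rho$, and $J$ an interval of length $\ell$. Then
\[
\HH^n\big(S\cap(B\times J)\big)\lesssim\rho^{n-1}(\rho+\ell).
\]
\end{lem}

\begin{proof}
We may take $J$ open. Put $Q=B\times J$. Extend $N$ to $D\times\R$ independently of $t$, so that $\operatorname{div}N=-\sigma_1<0$. The divergence theorem on $Q\cap\{t<u(x)\}$ gives $0\ge\HH^n(S\cap Q)-\HH^n(\partial Q)$.
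\end{proof}

Finally, we quote the solvability of the Dirichlet problem for the prescribed curvature equation. It goes back to Caffarelli, Nirenberg and Spruck \cite{CNS} and Ivochkina \cite{Iv}. The statement below is a particular case of the existence theorem of Lin and Trudinger \cite{LT2}; see also \cite{JW}.

\begin{thm}\label{dirichlet}
Let $\psi\in C^\infty(\overline D\times\R)$ be positive and nondecreasing in $t$. Assume that on $\partial D$ the function $\psi(\cdot,0)$ does not exceed $\sigma_k$ of the principal curvatures of $\partial D$. If some $k$-convex graph satisfies $\sigma_k\ge\psi(X)$ at each of its points $X$, then there is a $k$-convex graph which satisfies $\sigma_k=\psi(X)$ at each of its points $X$.
\end{thm}

\section{Growth estimates for $k$-convex graphs}\label{s3}

Throughout this section $S$ is a $k$-convex graph and $F$ is the region that it encloses. We first show that $\sigma_k$ controls the lower order curvature integrals at unit scale.

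\begin{lem}\label{top}
There is $\gamma=\gamma(n)\in(0,1)$ such that, for every smooth positive function $\omega=\omega(t)$ with $|\omega'|\le\gamma\omega$,
\[
\int_F\omega+\sum_{j=0}^{k-1}\int_S\omega\,\sigma_j\lesssim\int_S\omega\,\sigma_k+\omega(0).
\]
\end{lem}

\begin{proof}
Let $Y(x,t)=\omega(t)(x,0)$ and $0\leq j\le k-1$. By \eqref{rank}, and since $\dim W\ge2$,
\[
T_j:DY=\omega\,T_j:(\mathrm{Id}-e\otimes e)+\omega'\,T_j\big(e,(x,0)\big)\ge(c-2n\gamma)\,\omega\,\sigma_j\gtrsim\omega\,\sigma_j
\]
if $\gamma$ is small.

Along $\partial S=\partial D\times\{0\}$ the field $Y$ is orthogonal to $\partial S$, so $T_j(Y,\vartheta)=(Y\cdot\vartheta)T_j(\vartheta,\vartheta)$. As $\partial S$ is a round sphere of radius $2$, the restriction of $A$ to its tangent space has norm at most $1/2$. Hence $T_j(\vartheta,\vartheta)\lesssim1$, and \eqref{mink} yields
\[
\int_S\omega\,\sigma_j\lesssim\int_S\omega\,\sigma_{j+1}+\omega(0),\qquad 0\le j\le k-1.
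\]
Also $\operatorname{div}Y=n\omega$ and $Y\cdot e=0$, so $n\int_F\omega\le2\int_S\omega$. The lemma follows by combining these inequalities.
\end{proof}

We turn to small scales. Fix $X_0$ with $\BB(X_0,1)\subset D\times(-\infty,0)$, and write $\BB_r=\BB(X_0,r)$. Inside $\BB_1$ the boundary of $F$ is $S$. For $0<r\le1$ we define the scale invariant quantities
\[
a(r):=\frac{|F\cap\BB_r|}{r^{n+1}}+\sum_{j=0}^{k-1}\frac1{r^{n-j}}\int_{S\cap\BB_r}\sigma_j,\qquad b(r):=\frac1{r^{n-k}}\int_{S\cap\BB_r}\sigma_k.
\]
The first of them controls the projections of $F$. Below, $\dd V$ is the invariant probability measure on the Grassmannian of $(n-j)$-dimensional subspaces of $\R^{n+1}$.

\begin{lem}\label{shadow}
For $0\le j\le k-1$ and $0<r\le1/8$,
\[
\int\big|\pi_V(F\cap\overline\BB_{2r})\big|\dd V\lesssim r^{n-j}a(8r).
\]
\end{lem}

\begin{proof}
The argument takes place in $\BB_{8r}$, and we rescale so that $r=1$ and $X_0=0$. Fix $V$. Put $P_V=\pi_V(F\cap\overline\BB_2)$, and let $\beta=|\pi_{V^\perp}N|$, which is the coarea factor of the map $\pi_V:S\to V$.

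By Sard's theorem, for almost every $y\in P_V$ the $(j+1)$-plane $\Pi=y+V^\perp$ is transversal to $S$ in $\BB_8$. Then $S\cap\Pi$ is a hypersurface of $\Pi$ there. Its unit normal is $N'=\beta^{-1}\pi_{V^\perp}N$, and its second fundamental form $A'$ is the restriction of $\beta^{-1}A$. The number $\beta^i\sigma_i(A')$ is the trace of the exterior power $\Lambda^iA$ on a subspace. So part \textit{2} of Lemma \ref{alg} gives
\[
|\sigma_i(A')|\lesssim\beta^{-i}\sigma_i,\qquad 0\le i\le j.
\]

Let $Q$ be the unit ball of $\Pi$ centered at $y$. Since $\Pi$ meets $F\cap\overline\BB_2$, each point of $Q$ is within distance $3$ of $F\cap\Pi$. Taking a nearest point, we can write every point of $Q\setminus F$ as $X-\tau N'(X)$, with $X\in S\cap\Pi\cap\BB_8$ and $0<\tau\le3$. The Jacobian of this map is $|\det(\mathrm{Id}+\tau A')|$. By the area formula,
\[
1\lesssim|Q|\lesssim|F\cap\Pi\cap\BB_8|+\sum_{i=0}^j\int_{S\cap\Pi\cap\BB_8}\beta^{-i}\sigma_i.
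\]
We integrate over $y\in P_V$ and use the coarea formula to get
\[
|P_V|\lesssim|F\cap\BB_8|+\sum_{i=0}^j\int_{S\cap\BB_8\cap\{\beta>0\}}\beta^{1-i}\sigma_i.
\]
At a fixed point of $S$, the set of $V$ with $\beta<\tau$ has measure $\lesssim\tau^{j+1}$. Thus $\int\beta^{1-i}\dd V\lesssim1$ for $i\le j$, and it only remains to integrate in $V$.
\end{proof}

A small projection provides a good test function for \eqref{mink}.

\begin{lem}\label{convex}
Let $1\leq d\leq n$, let $P\subset\R^d$ be compact, and let $\tau>|P|$. There is a smooth convex function $f$ on $\R^d$ with $|\nabla f|\lesssim\tau^{1/d}$ everywhere and $\Delta f\ge1$ on $P$.
\end{lem}

\begin{proof}
Choose a nonempty bounded open set $U\supset P$ with $|U|<\tau$. Let $U^*$ be the closed ball centered at $0$ with $|U^*|=|U|$. By Brenier's theorem \cite{Br} there is a convex function $f_0$ on $\R^d$, with gradient in $U^*$, such that $\nabla f_0$ carries Lebesgue measure on $U$ to Lebesgue measure on $U^*$. Its Alexandrov Hessian has determinant $1$ almost everywhere in $U$ \cite{Mc}. The singular part of $\Delta f_0$ is nonnegative, so the inequality of the means gives $\Delta f_0\ge d$ in $U$, in the sense of distributions. Now mollify $f_0$.
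\end{proof}

\begin{thm}\label{eps}
There is $\eta=\eta(n)>0$ with the following property. If $a(1)\le\eta$ and $b(r)\le\eta$ for all $0<r\le1$, then $X_0$ is not an interior point of $F$.
\end{thm}

\begin{proof}
We claim that if $r\le1/8$ and $a(8r)\le1$, then
\begin{equation}\label{step}
a(r)\le C\,a(8r)^{1/n}\big(a(8r)+b(8r)\big).
\end{equation}
Again we rescale so that $r=1$. Let $\zeta$ be a smooth cutoff function supported in $\BB_2$, with $0\leq\zeta\leq1$, $\zeta=1$ on $\BB_1$ and $|\nabla\zeta|\lesssim1$. The Sobolev inequality for $\zeta\chi_F$ gives
\[
|F\cap\BB_1|\lesssim\big(\HH^n(S\cap\BB_2)+|F\cap\BB_2|\big)^{1+1/n}\lesssim a(8)^{1+1/n}.
\]

Now fix $0\leq j\le k-1$, and let $V$ be a subspace of dimension $d=n-j$. Let $f$ be given by Lemma \ref{convex} for $P_V=\pi_V(F\cap\overline\BB_2)$ and some $\tau>|P_V|$. At each point of $S$ set
\[
\lambda_V:=\min\{T_j(v,v):v\in V,\ |v|=1\}\geq0.
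\]
The Hessian of $f\circ\pi_V$ is nonnegative and vanishes on $V^\perp$. Hence $T_j:D^2(f\circ\pi_V)\ge\lambda_V$ on $S\cap\BB_2$. We apply \eqref{mink} with $Y=\zeta\,\nabla(f\circ\pi_V)$ and let $\tau\downarrow|P_V|$, obtaining
\begin{equation}\label{oneV}
\int_{S\cap\BB_1}\lambda_V\lesssim|P_V|^{1/d}\int_{S\cap\BB_2}(\sigma_j+\sigma_{j+1}).
\end{equation}
The subspace $W$ in \eqref{rank} also has dimension $d$, so $\pi_W$ is injective on almost every $V$. By rotation invariance,
\[
\int\lambda_V\dd V\ge c\,\sigma_j\int\min_{v\in V,\,|v|=1}|\pi_Wv|^2\dd V\gtrsim\sigma_j.
\]
We integrate \eqref{oneV} in $V$. Jensen's inequality and Lemma \ref{shadow} give
\[
\int_{S\cap\BB_1}\sigma_j\lesssim a(8)^{1/d}\big(a(8)+b(8)\big).
\]
Since $d\le n$ and $a(8)\le1$, this proves \eqref{step}.

Choose $\eta\leq1$, smaller than the volume of the unit ball of $\R^{n+1}$, and such that $2C\eta^{1/n}\le1$. By \eqref{step} and induction, $a(8^{-l})\le\eta$ for all $l\ge0$. So $F$ contains no ball centered at $X_0$.
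\end{proof}

\section{Barriers for sets with mean curvature restrictions}\label{s4}

From now on $m$ and $s$ are integers with $2\le m<n$ and $1\le s\le m-1$, and
\[
k:=n-1-s.
\]
To treat submanifolds and hulls together, we use a pointwise form of White's notion of an $(m,h)$ set \cite{Wh}.

\begin{defn}\label{mc}
Let $Z\subset\R^n$ be compact, $z\in Z$ and $h\ge0$. We say that $Z$ has \textit{mean curvature at most $h$ at $z$} if the following holds. Whenever $\varphi$ is smooth near $z$ and $\varphi|_Z$ has a local maximum at $z$, there is an $m$-plane $P$ with
\[
\tr_PD^2\varphi(z)\le h|\nabla\varphi(z)|.
\]
\end{defn}

\begin{defn}
A \textit{weighted covering} of $Z$ consists of a number $\delta>0$, a finite family of balls $B(p_i,\rho_i)$ indexed by a disjoint union $I_0\cup I_1$, and numbers $h_i\ge0$ for $i\in I_1$, subject to two conditions:
\begin{enumerate}
\item[1.] $\rho_i\ge\delta$ for $i\in I_0$, and $\rho_i=\delta$ for $i\in I_1$.
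\item[2.] If $z\in Z$ lies in no ball indexed by $I_0$, there is $i\in I_1$ such that $z\in B(p_i,\delta)$ and $Z$ has mean curvature at most $h_i$ at $z$.
\end{enumerate}
We put $\theta_i=1$ for $i\in I_0$ and $\theta_i=(\delta h_i)^{m-s}$ for $i\in I_1$. The \textit{measure of the covering} is the sum $\nu$ of the point masses of size $\theta_i\rho_i^s$ placed at the centers $p_i$.
\end{defn}

The balls indexed by $I_0$ will cover the boundary. Observe that the weights $\theta_i$ do not change under dilations.

\begin{lem}\label{barrier}
Let a weighted covering of a nonempty compact set $Z$ be given. Assume that $B(0,1)$ contains all the balls $B(p_i,4\rho_i)$ and the closed $2\delta$-neighborhood of $Z$. For every $L>2$ and every sufficiently small $\tau>0$, there is a $k$-convex graph $S$ such that $u\le-L$ on $Z$ and
\begin{equation}\label{force}
\sigma_k\lesssim\tau+\sum_{i\in I_0\cup I_1}\theta_i\rho_i^{-k}\chi_{B(p_i,4\rho_i)}(x)+\delta^{-k}\chi_{[-L-2,-L]}(t),\qquad(x,t)\in S.
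\end{equation}
\end{lem}

\begin{proof}
Put $\Lambda=(L+1)/\delta$ and $\delta'=\delta\Lambda/\sqrt{1+\Lambda^2}<\delta$. Choose smooth functions with values in $[0,1]$ as follows.
\begin{itemize}
\item $\zeta_i$ equals $1$ on $\overline B(p_i,3\rho_i)$ and is supported in $B(p_i,4\rho_i)$.
\item $\zeta$ equals $1$ where $\dist(x,Z)\le\delta'$ and is supported where $\dist(x,Z)<\delta$.
\item $g:\R\to[0,1]$ is nondecreasing, vanishes on $(-\infty,-L-2]$ and equals $1$ on $[-L-1,\infty)$.
\end{itemize}
With $C_0=C_0(n)$ a large constant, define
\[
\psi(x,t):=\tau+C_0\,g(t)\Big(\sum_i\theta_i\rho_i^{-k}\zeta_i(x)+\delta^{-k}\zeta(x)\Big).
\]
The function $(L+2)(|x|^2-4)$ is uniformly convex, and it is less than $-L-2$ on $B(0,1)$. So $\psi=\tau$ on its graph, and also on $\partial D\times\R$. For small $\tau$, Theorem \ref{dirichlet} therefore provides a $k$-convex graph $S$, defined by a function $u$, on which $\sigma_k=\psi$.

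Let $\mathcal K\subset\R^{n+1}$ be the union of the closed balls
\[
\overline\BB\big((z,-L),\delta\big),\quad z\in Z,\qquad\text{and}\qquad\overline\BB\big((p_i,-L),2\rho_i\big),\quad i\in I_0.
\]
It is a compact set on which $t\ge-L-1$. We claim that
\begin{equation}\label{slide}
\lambda:=\max\big\{u(x'+y)-t'-\Lambda|y|\;:\;(x',t')\in\mathcal K,\ x'+y\in\overline D\big\}\le0.
\end{equation}
Taking $y=0$, the claim shows that $u\le-L$ on the $\delta$-neighborhood of $Z$. Then $g(t)\zeta(x)$ vanishes on $S$ unless $-L-2\le t\le-L$, and the lemma follows.

Suppose that $\lambda>0$. Let the maximum be attained at $(x',t')$ and $y$, and put $x=x'+y$. Then
\[
0\ge u(x)=\lambda+t'+\Lambda|y|\ge-L-1+\Lambda|y|.
\]
Hence $|y|\le\delta$, $x\in B(0,1)$ and $g(u(x))=1$. Varying $y$ in \eqref{slide}, we find $|\nabla u(x)|\le\Lambda$.

Consider any one of the balls forming $\mathcal K$ that contains $(x',t')$, and let $\rho$ be its radius. Its translate by $(y,\lambda+\Lambda|y|)$ lies above $S$ and contains the point $X=(x,u(x))\in S$. So it is tangent to $S$ at $X$, and
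\begin{equation}\label{touch}
\kappa_1(X)\le1/\rho.
\end{equation}
We shall prove that $\sigma_k(X)<\psi(X)$ if $C_0$ is large enough, which is a contradiction.

\textit{Case 1: $(x',t')\in\overline\BB((p_i,-L),2\rho_i)$ for some $i\in I_0$}. Then $|x-p_i|\le3\rho_i$, so $\psi(X)>C_0\rho_i^{-k}$. On the other hand, $\sigma_k(X)\lesssim\rho_i^{-k}$ by \eqref{touch} and Lemma \ref{alg}.

In the remaining cases $(x',t')$ lies in none of those balls, and $(x',t')\in\overline\BB((z,-L),\delta)$ for some $z\in Z$. Since $\delta\le\rho_i$, the point $z$ lies in no ball $B(p_i,\rho_i)$ with $i\in I_0$.

\textit{Case 2: $y=0$}. By tangency, $X=(z,\lambda-L)-\delta N(X)$. As $|\nabla u(x)|\le\Lambda$, we get $|x-z|\le\delta'$. Thus $\psi(X)>C_0\delta^{-k}$, whereas $\sigma_k(X)\lesssim\delta^{-k}$.

\textit{Case 3: $y\ne0$}. Put $\xi=y/|y|$. Varying $y$ in \eqref{slide} gives $\nabla u(x)=\Lambda\xi$, and varying it along its own direction gives $D^2u(x)(\xi,\xi)\le0$.

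For $z'\in Z$ the point $(x'+z'-z,t')$ belongs to $\mathcal K$. So the function
\[
\varphi(z'):=u(x+z'-z)-u(x),
\]
restricted to $Z$, has a local maximum at $z$. The same is true of $\varphi+l\varphi^2/2$ for each $l>0$. Choose $i\in I_1$ such that $z\in B(p_i,\delta)$ and $Z$ has mean curvature at most $h_i$ at $z$. We obtain $m$-planes $P_l$ with
\[
\tr_{P_l}D^2u(x)+l\Lambda^2|\pi_{P_l}\xi|^2\le h_i\Lambda.
\]
Letting $l\to\infty$ along a subsequence, we find an $m$-plane $P\perp\xi$ with $\tr_PD^2u(x)\le h_i\Lambda$.

The plane $P\times\{0\}$ and the vector $(\xi,\Lambda)$ are mutually orthogonal and tangent to $S$ at $X$. By \eqref{sff}, the trace of $A$ on the $(m+1)$-plane which they span is
\[
\frac{\tr_PD^2u(x)}{(1+\Lambda^2)^{1/2}}+\frac{D^2u(x)(\xi,\xi)}{(1+\Lambda^2)^{3/2}}\le h_i.
\]
So, with $q=n-m$, the $m+1$ smallest curvatures satisfy $\kappa_q+\dots+\kappa_n\le h_i$. Notice that $q\le k$ because $s\le m-1$, and that $k-q+1=m-s$. Part \textit{3} of Lemma \ref{alg} and \eqref{touch} now give
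\[
\sigma_k(X)\lesssim\delta^{1-q}h_i^{m-s}=\theta_i\delta^{-k}.
\]
But $|x-p_i|\le3\delta$, so $\psi(X)>C_0\theta_i\delta^{-k}$. This proves \eqref{slide}.
\end{proof}

Together with the estimates of \S\ref{s3}, the barrier shows that the measure of a covering is large, at some scale, around every point of $Z$.

\begin{thm}\label{density}
There is $\varepsilon=\varepsilon(n)\in(0,1)$ with the following property. Let $\nu$ be the measure of a weighted covering of a compact set $Z\subset\R^n$. Then for every $z\in Z$ there is $r>0$ with
\[
\nu\big(B(z,r)\big)>\varepsilon r^s.
\]
\end{thm}

\begin{proof}
After a translation and a dilation, we may assume that $z=0$ and that the hypothesis of Lemma \ref{barrier} holds. Suppose that
\begin{equation}\label{growth}
\nu\big(B(0,r)\big)\le\varepsilon r^s\qquad\text{for all }r>0.
\end{equation}
In particular $\nu(\R^n)\le\varepsilon$. Let $S$ be the graph of Lemma \ref{barrier}. Since $u(0)\le-L$, the point $X_0=(0,-L/2)$ is interior to $F$. We estimate the quantities $a(1)$ and $b(r)$ centered at $X_0$.

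Apply Lemma \ref{top} with $\omega(t)=1/\cosh(\gamma(t+L/2))$, for which $\omega(-L)=\omega(0)$. Splitting $\R$ into unit intervals and using Lemma \ref{area}, we see that $\int_{S\cap(B\times\R)}\omega\lesssim\rho^{n-1}$ for every ball $B\subset D$ of radius $\rho$. Since $n-1-k=s$, inequality \eqref{force} gives
\begin{equation}\label{aest}
a(1)\lesssim\int_S\omega\,\sigma_k+\omega(0)\lesssim\tau+\sum_i\theta_i\rho_i^s+\delta^{-k}\omega(0)\lesssim\tau+\varepsilon+\delta^{-k}\exp(-\gamma L/2).
\end{equation}

Now let $0<r\le1$. The last term of \eqref{force} vanishes on $\BB_r$, because $L>2$. Let $I(r)$ be the set of indices for which $B(p_i,4\rho_i)$ meets $B(0,r)$. If $\varepsilon<5^{-n}$, then \eqref{growth} forces $|p_i|\ge5\rho_i$ for all $i\in I_0$. Hence $\rho_i<r$ for $i\in I_0\cap I(r)$.

If $r\ge\delta$, every $i\in I(r)$ has $\rho_i\le r$ and $|p_i|<5r$. By Lemma \ref{area},
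\[
b(r)\lesssim\tau+\frac1{r^{s+1}}\sum_{i\in I(r)}\theta_i\rho_i^{-k}\rho_i^{n-1}r\le\tau+\frac{\nu(B(0,5r))}{r^s}\lesssim\tau+\varepsilon.
\]
If $r<\delta$, then $I(r)\subset I_1$ and the corresponding centers lie in $B(0,5\delta)$. Since $\HH^n(S\cap\BB_r)\lesssim r^n$,
\[
b(r)\lesssim\tau+\frac{r^k}{\delta^k}\sum_{i\in I(r)}\theta_i\le\tau+\frac{\nu(B(0,5\delta))}{\delta^s}\lesssim\tau+\varepsilon.
\]

All implicit constants here and in \eqref{aest} depend only on $n$. Choose $\varepsilon$ small in terms of $n$, then $L$ large, and then $\tau$ small. We get $a(1)\le\eta$ and $b(r)\le\eta$ for all $r\le1$. This contradicts Theorem \ref{eps}.
\end{proof}

By compactness and Vitali's covering lemma, Theorem \ref{density} provides finitely many pairwise disjoint balls $B(z_l,r_l)$ such that
\begin{equation}\label{vitali}
Z\subset\bigcup_lB(z_l,3r_l),\qquad\nu\big(B(z_l,r_l)\big)>\varepsilon r_l^s.
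\end{equation}
In particular,
\begin{equation}\label{content}
\HH^s_\infty(Z)\lesssim\nu(\R^n)=\sum_{i\in I_0}\rho_i^s+\sum_{i\in I_1}\delta^mh_i^{m-s}.
\end{equation}

\section{The Hausdorff content of submanifolds and hulls}\label{s5}

We can now prove the results stated in the introduction. In each case the task is to produce a suitable weighted covering.

\subsection{Submanifolds with boundary}
Let $\iota:M\to\R^n$ be a smooth immersion of a compact $m$-dimensional manifold with boundary. We normalize $H=\Delta_M\iota$. For a compact set $E\subset M$, let $bE$ be the union of $E\cap\partial M$ and the topological boundary of $E$ in $M$. Inequality \eqref{main} is the case $E=M$ of the next result.

\begin{thm}\label{sub}
For every compact set $E\subset M$ and every integer $1\le s\le m-1$,
\[
\HH^s_\infty(E)\lesssim\HH^s_\infty(bE)+\int_E|H|^{m-s}.
\]
\end{thm}

\begin{proof}
Put $Z=\iota(E)$. Let $q\in E\setminus bE$, and suppose that $\varphi|_Z$ has a local maximum at $\iota(q)$. Then
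\[
0\ge\Delta_M(\varphi\circ\iota)(q)=\tr_{T_qM}D^2\varphi+H(q)\cdot\nabla\varphi.
\]
So $Z$ has mean curvature at most $|H(q)|$ at $\iota(q)$.

Take any finite covering of $\iota(bE)$ by balls $B(p_i,\rho_i)$, $i\in I_0$. Let $E'$ be the set of points of $E$ whose images lie in none of them. It is a compact subset of the open set $E\setminus bE$. For small $\delta>0$, choose a maximal $\delta$-separated set $\{q_i\}_{i\in I_1}\subset E'$ for the intrinsic distance. Put $p_i=\iota(q_i)$, and let $h_i$ be the maximum of $|H|$ on the closed intrinsic ball of radius $\delta$ centered at $q_i$. These data form a weighted covering of $Z$.

When $\delta$ is small, the intrinsic balls of radius $\delta/2$ centered at the $q_i$ are disjoint, lie in $E$ and have volume $\gtrsim\delta^m$. As $|H|$ is uniformly continuous,
\[
\limsup_{\delta\to0}\sum_{i\in I_1}\delta^mh_i^{m-s}\lesssim\int_E|H|^{m-s}.
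\]
We insert this in \eqref{content} and take the infimum over the coverings of the compact set $\iota(bE)$.
\end{proof}

A connected set has diameter at most twice its $1$-dimensional content, as one sees by projecting it onto a line. So for connected $M$ the case $s=1$ gives
\begin{equation}\label{diamcontent}
\diam M\lesssim\HH^1_\infty(\partial M)+\int_M|H|^{m-1}.
\end{equation}
This implies \eqref{maindiam}, because $\HH^1_\infty(\Sigma_i)\le\diam\Sigma_i$. It also settles Miura's question.

\begin{cor}\label{miura}
Let $X\subset\R^n$ be a set of $l\ge2$ points, and let $U$ be its open $\varepsilon$-neighborhood. Every compact connected minimal submanifold $M$ of dimension $2\le m<n$ with $\partial M\subset U$ satisfies $\diam M\lesssim l\varepsilon$. Consequently, if
\[
\varepsilon\le c(n)\,\frac{\diam X}{l},
\]
then some component of $U$ does not meet $\partial M$.
\end{cor}

\begin{proof}
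The first assertion is \eqref{diamcontent}. Each component of $U$ has diameter at most $2l\varepsilon$. If all of them meet $\partial M$, then $\diam X\le\diam M+4l\varepsilon\lesssim l\varepsilon$.
\end{proof}

\begin{rem}
The order $\diam X/l$ cannot be improved for general $X$. For equally spaced points on a line, $U$ is connected as soon as $\varepsilon>\diam X/(2l-2)$. Nor can the diameter in \eqref{maindiam} be replaced by the intrinsic one, as a long spiral strip in the unit disc shows. We have made no attempt to find the best constants.
\end{rem}

The case $s=m-1$ has a functional form, in which the boundary term is a Choquet integral with respect to Hausdorff content.

\begin{cor}
For every nonnegative $f\in C^\infty(M)$,
\[
\int_0^\infty\HH^{m-1}_\infty(\{f\ge t\})\dd t\lesssim\int_0^\infty\HH^{m-1}_\infty(\partial M\cap\{f\ge t\})\dd t+\int_M\big(|\nabla_Mf|+|H|f\big).
\]
\end{cor}

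\begin{proof}
Apply Theorem \ref{sub} to $E=\{f\ge t\}$, for which $bE\subset(\partial M\cap E)\cup\{f=t\}$. Bound the content of $\{f=t\}$ by its $(m-1)$-dimensional measure, integrate in $t$, and use the coarea formula.
\end{proof}

\subsection{The hull $\widehat K_m$}
The set $\widehat K_m$ is closed and lies in the convex hull of $K$, so it is compact. We need the analogue of Rossi's local maximum principle for polynomial hulls, and we include the usual argument.

\begin{lem}\label{rossi}
The set $\widehat K_m$ has mean curvature at most $0$ at every $z\in\widehat K_m\setminus K$.
\end{lem}

\begin{proof}
Otherwise some smooth function has a local maximum on $\widehat K_m$ at $z$, and its Hessian at $z$ has positive trace on every $m$-plane. Take its second order Taylor polynomial, subtract a small multiple of $|x-z|^2$ and add a suitable constant. This gives an $m$-plurisubharmonic polynomial $\varphi$ and a closed ball $B$, centered at $z$ and disjoint from $K$, such that $\varphi(z)>0$ and $\varphi<0$ on $\widehat K_m\cap\partial B$.

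Each point of the compact set $\partial B\cap\{\varphi\ge0\}$ lies outside $\widehat K_m$. So at that point some smooth $m$-plurisubharmonic function exceeds its maximum on $K$. We compose such functions with nondecreasing convex ones and add finitely many of them. The result is a smooth $m$-plurisubharmonic function $\phi\ge0$ which vanishes on $K$ and satisfies $\phi>\varphi$ on $\partial B$.

Let $\varrho$ be a smooth convex function on $\R$ with $\varrho(t)\ge|t|$, and with equality outside a small interval around $0$. Consider the function equal to $\frac12(\varphi+\phi+\varrho(\varphi-\phi))$ in $B$ and to $\phi$ outside $B$. If the interval is small enough, this function is smooth and $m$-plurisubharmonic. It vanishes on $K$ and is positive at $z$, which contradicts $z\in\widehat K_m$.
\end{proof}

\begin{thm}
For every compact set $K\subset\R^n$ and every $0<\alpha\le m-1$,
\[
\HH^\alpha_\infty(K)\le\HH^\alpha_\infty(\widehat K_m)\lesssim\HH^\alpha_\infty(K).
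\]
The second inequality fails for $m-1<\alpha\leq m$.
\end{thm}

\begin{proof}
The first inequality is trivial. For the second one, take $s=m-1$ and $Z=\widehat K_m$. Cover $K$ by finitely many balls $B(p_i,\rho_i)$, $i\in I_0$. Cover $Z$ by finitely many balls of radius $\delta=\min_{i\in I_0}\rho_i$, indexed by $I_1$, and put $h_i=0$. By Lemma \ref{rossi} this is a weighted covering. Since $\alpha\le s$, the balls in \eqref{vitali} satisfy
\[
\varepsilon r_l^\alpha\le(\varepsilon r_l^s)^{\alpha/s}\le\Big(\sum_{i\in I_0,\;p_i\in B(z_l,r_l)}\rho_i^s\Big)^{\alpha/s}\le\sum_{i\in I_0,\;p_i\in B(z_l,r_l)}\rho_i^\alpha.
\]
They are disjoint, so $\HH^\alpha_\infty(Z)\le3^n\varepsilon^{-1}\sum_{i\in I_0}\rho_i^\alpha$. Now take the infimum over the coverings of $K$.

Finally, the hull of a round $(m-1)$-sphere contains the flat $m$-disc that it bounds. For $m-1<\alpha\le m$ the sphere has zero content and the disc does not.
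\end{proof}

\end{document}
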